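\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\lcx}{\preceq_{\mathrm{cx}}}
\newcommand{\lh}{\preceq_{\mathrm{h}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

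\begin{document}

\title{Distributional Compatibility beyond\\ Conditionally Atomless Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tuples of probability measures $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ are compatible if one random variable has law $F_i$ under $Q_i$ for every $i$. Shen, Shen, Wang and Wang proved that compatibility is equivalent to heterogeneity order when there is a source of randomness independent of the likelihood ratios. We give a necessary and sufficient condition that requires such a source only on the singular part of the law of the likelihood ratios. For $n=2$ it covers all atomless measures. The main step is to show that a martingale coupling in $\R^d$ never sends mass to the boundary of its irreducible component within the absolutely continuous part of the terminal law, and that this part stays absolutely continuous on the components. It follows that backward Monge martingale couplings exist and are dense for every terminal law with a density, in every dimension. We also show that a conjecture of Nutz, Wang and Zhang, known to fail in dimension four, holds exactly in dimensions at most two. Finally, for $n\ge7$ no Borel criterion describes compatibility of all atomless tuples.

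\medskip
\textbf{Keywords}: change of measure, compatibility, heterogeneity order, martingale transport, irreducible components.
\end{abstract}

\section{Introduction}

\subsection{The main problem}

The law of a random variable depends on the measure under which it is computed, and one often wishes to prescribe this law under several measures at once. Following Shen, Shen, Wang and Wang \cite{SSWW}, we call $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ \emph{compatible} if some random variable has law $F_i$ under $Q_i$ for each $i$. Their main result \cite[Theorem 3.17]{SSWW} identifies compatibility with \emph{heterogeneity order}, a convex order between likelihood ratios. It assumes that $(Q_1,\dots,Q_n)$ is \emph{conditionally atomless}, that is, that the space carries a continuous random variable independent of the likelihood ratios. This assumption already fails for $\mathrm N(0,1)$ and $\mathrm N(1,1)$ on the real line, where the likelihood ratio determines the sample point. We study the following question.

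\medskip
(A) When are $(Q_1,\dots,Q_n)$ and $(F_1,\dots,F_n)$ compatible, if no independent randomness is available?
\medskip

Compatibility is a statement about conditional expectations of the likelihood ratios. It therefore leads to a question on convex order.

\medskip
(B) Let $Y$ be a random vector in $\R^d$ with law $\nu$, and let $\mu\lcx\nu$. Is $\mu$ the law of $\E[Y|\mathcal G]$ for some $\sigma$-field $\mathcal G\subseteq\sigma(Y)$?
\medskip

It helps to see first what can go wrong. The martingale couplings of $\mu$ and $\nu$ respect a partition of $\R^d$ into convex cells, usually uncountably many. Three obstacles arise. On a one-point cell nothing moves, so the part of the sample space above that point has to be mapped onto the corresponding part of the target. On a larger cell, the conditional law of $\nu$ may have atoms although $\nu$ has none. Lastly, mass on the boundary of a cell may be shared with other cells. Convexity of the cells does not exclude the last two obstacles even for Lebesgue measure: there are disjoint segments in $\R^3$ whose end points form a set of positive volume \cite{La}.

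We prove that the last two obstacles never occur on the absolutely continuous part of $\nu$ (Theorem \ref{th:cells}). Thus the answer to (B) is positive in every dimension whenever $\nu$ has a density, with no condition on $\mu$ (Theorem \ref{th:monge}). Our main result, Theorem \ref{th:main}, answers (A) when conditional atomlessness holds just on the singular part of the law of the likelihood ratios. Compatibility is then equivalent to heterogeneity order together with a matching condition on the one-point cells. The theorem contains that of \cite{SSWW}. It also covers every atomless pair $(Q_1,Q_2)$, and every $n$-tuple of positive analytic densities on $\R^m$ with $m\ge n-1$.

Some assumption has to remain when $n$ is larger. For $n\ge3$, absolute continuity cannot be relaxed to a growth bound weaker than that of Lebesgue measure (Example \ref{ex:growth}). For $n\ge7$, the compatible pairs with atomless $Q_i$ do not even form a Borel set (Theorem \ref{th:borel}).

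\subsection{Relation to earlier work}

\textbf{Simultaneous transport.} Question (A) asks for a Monge map in the simultaneous transport problem of Wang and Zhang \cite{WZ}, who work with the assumption of \cite{SSWW} under the name of joint non-atomicity. For a finite target, atomless measures suffice by Lyapunov's theorem; see \cite{DWW,G}.

\textbf{Backward Monge martingale transport.} Nutz, Wang and Zhang \cite{NWZ} answered (B) for $d=1$ and atomless $\nu$. They conjectured that in higher dimensions it is enough for the terminal laws on the cells to be atomless \cite[Conjecture 5.1]{NWZ}. The closest work to ours is that of Ercan \cite{E}. He proves the conjectured conclusion when some martingale coupling has full-dimensional conditional supports, and also when the cell can be recovered from the terminal point. He disproves the conjecture in $\R^4$. Our Proposition \ref{prop:pure} is a variant of his positive results. The new point is that a density for $\nu$ alone forces both recoverability and atomlessness. We also decide the two remaining dimensions: the conjecture is true for $d=2$ and false for $d=3$ (Theorem \ref{th:conj}).

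\textbf{Irreducible components.} The cells are due to De March and Touzi \cite{DT}; see also \cite{GKL,OS}. Caravenna and Daneri \cite{CD} proved that Lebesgue measure has an absolutely continuous disintegration on the faces of a convex function, but the cells are not defined by a single convex function. In work on Bayesian persuasion, X.~Wang \cite{W} assumes that the boundaries of the cells are negligible, and leaves open whether the configuration of \cite{La} can arise from measures in convex order. Theorem \ref{th:cells} gives the cell-by-cell decomposition of every absolutely continuous prior without that assumption.

\textbf{Stretched Brownian motion.} Our proof uses the martingale introduced in \cite{BBHK} and its description by a convex potential \cite{BBST}. Its relation to the cells was established in \cite{ST}. We prove the few facts about it that we need. The additional ingredient is a density estimate that is uniform in the potential (Lemma \ref{lem:density}).

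\subsection{Notation}

The measures $Q_i$ live on $(\Omega,\mathcal A)$ and the measures $F_i$ on $(S,\mathcal S)$. Both are standard Borel spaces, so $S$ may be $\R$ or a path space. Laws on $\R^d$ have finite first moments. We write $\lambda$ for Lebesgue measure and $\gamma_s$ for the density of $\mathrm N(0,s\,\mathrm{Id})$. For a convex set $I$, let $\lambda_I$ be Lebesgue measure on its affine hull $\aff I$; this is a unit mass if $I$ is a point. The closed convex hull of the support of a measure $\rho$ is $\cs(\rho)$, and $\rho|_A$ is its restriction to $A$. Universally measurable sets and maps are replaced by Borel versions when needed.

\section{Compatibility and martingale couplings}\label{sec:2}

Put $Q=\frac1n\sum_iQ_i$ and $F=\frac1n\sum_iF_i$, and define
\[
\bY=\Big(\frac{\dd Q_1}{\dd Q},\dots,\frac{\dd Q_n}{\dd Q}\Big),\quad
\bZ=\Big(\frac{\dd F_1}{\dd F},\dots,\frac{\dd F_n}{\dd F}\Big),\quad
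\nu=Q\circ\bY^{-1},\quad \mu=F\circ\bZ^{-1}.
\]
The heterogeneity order $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$ means that $\mu\lcx\nu$ \cite[Lemma 3.5]{SSWW}. Since $Q_i=\bY_iQ$ and $F_i=\bZ_iF$, a map $X:\Omega\to S$ has law $F_i$ under $Q_i$ for all $i$ if and only if
\begin{equation}\label{eq:comp}
Q\circ X^{-1}=F\quad\text{and}\quad \E^Q[\bY|X]=\bZ(X);
\end{equation}
see \cite[Theorem 2.2]{SSWW}. We identify the affine hull of the support of $\nu$ with $\R^d$, where $d\le n-1$. Let $Q^y$ be the conditional law of $Q$ given $\bY=y$, and $F^y$ that of $F$ given $\bZ=y$.

For any laws $\mu,\nu$ on $\R^d$, let $\M(\mu,\nu)$ be the set of laws of pairs $(Z,Y)$ with $Z\sim\mu$, $Y\sim\nu$ and $\E[Y|Z]=Z$. It is nonempty exactly when $\mu\lcx\nu$ \cite{S}. For $\pi\in\M(\mu,\nu)$, we write $\pi_z$ for the law of $Y$ given $Z=z$. We call $\pi$ \emph{Monge} if $Z$ is almost surely a function of $Y$.

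\begin{theorem}[{\cite[Theorem 2.1]{DT}}]\label{th:DT}
Let $\mu\lcx\nu$. There is a partition of $\R^d$ into relatively open convex sets with the following properties, where $I(z)$ is the set containing $z$. The map $z\mapsto\overline{I(z)}$ is universally measurable with values in the Polish space of closed convex sets. Every $\pi\in\M(\mu,\nu)$ satisfies $\cs(\pi_z)\subseteq\overline{I(z)}$ for $\mu$-a.e.~$z$, and equality holds $\mu$-a.e.\ for some $\hat\pi\in\M(\mu,\nu)$.
\end{theorem}

We fix such a partition and call its members \emph{cells}. A coupling for which equality holds is called \emph{full}. Any mixture that gives positive weight to $\hat\pi$ is full. The \emph{frozen set} is
\[
D=\{z:I(z)=\{z\}\}.
\]
Under every martingale coupling, $Y=Z$ on $\{Z\in D\}$. In particular $\mu|_D\le\nu$.

\section{Characterizing compatibility}

\subsection{Cells of an absolutely continuous measure}

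In this subsection $\mu\lcx\nu$ are arbitrary laws on $\R^d$, $d\ge1$.

\begin{theorem}\label{th:cells}
Let $A$ be a Borel set such that $\nu|_A\ll\lambda$.
\begin{enumerate}[(i)]
\item Under every $\pi\in\M(\mu,\nu)$, we have $Y\in I(Z)$ almost surely on $\{Y\in A\}$.
\item The conditional law of $\nu|_A$ given the cell $I$ is almost surely absolutely continuous with respect to $\lambda_I$.
\end{enumerate}
\end{theorem}

The idea is to reach $Y$ by a martingale that is spread out inside the cell at each time $t<1$, and whose densities in $\R^d$ remain uniformly integrable as $t\uparrow1$. The next lemma supplies the uniform integrability. Its bound depends neither on $\phi$ nor on the law of $a$.

\begin{lem}\label{lem:density}
Let $B$ be a standard Brownian motion in $\R^d$, let $a$ be an independent random vector, and let $\phi:\R^d\to\R$ be convex and Lipschitz. Suppose that the law $\nu$ of $Y=\nabla\phi(a+B_1)$ satisfies $\nu|_A\le K\lambda$. For $t\in[1/2,1)$, put $T=\nabla\phi*\gamma_{1-t}$ and $M_t=T(a+B_t)$. Then, for all $\delta\in(0,1)$ and all Borel sets $O$,
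\begin{equation}\label{eq:density}
\p(M_t\in O,\ Y\in A)\le\delta+3^dK\delta^{-3d}\lambda(O).
\end{equation}
\end{lem}

\begin{proof}
Let $p_s$ be the density of $a+B_s$. The inequality $|x-a|^2\le|b-a|^2/t+|x-b|^2/(1-t)$ gives the Harnack inequality of Li and Yau \cite{LY}:
\begin{equation}\label{eq:harnack}
p_1(x)\ge t^{d/2}p_t(b)\exp\Big(-\frac{|x-b|^2}{2(1-t)}\Big),\qquad x,b\in\R^d.
\end{equation}
Let $H$ be the Alexandrov Hessian of $\phi$, and let $E$ be the set of points at which $H$ exists and $\nabla\phi\in A$. For Borel $C\subseteq E$, the area formula yields
\[
\int_Cp_1\,\dd\lambda\le\nu(\nabla\phi(C))\le K\lambda(\nabla\phi(C))\le K\int_C\det H\,\dd\lambda.
\]
Hence $\det H\ge p_1/K$ almost everywhere on $E$.

The distributional Hessian of $\phi$ is a positive semidefinite measure with absolutely continuous part $H$. Therefore $\nabla T\ge(\id_EH)*\gamma_{1-t}$ as symmetric matrices. The function $\det^{1/d}$ is increasing and concave on positive semidefinite matrices. With $N$ a standard Gaussian vector and $E_b=\{b+\sqrt{1-t}\,N\in E\}$, Jensen's inequality and \eqref{eq:harnack} give
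\[
(\det\nabla T(b))^{1/d}\ge\big(t^{d/2}p_t(b)/K\big)^{1/d}\,\E\big[\id_{E_b}e^{-|N|^2/(2d)}\big].
\]
Put $q(b)=\p(E_b)$. By H\"older's inequality,
\[
q(b)^3\le\E\big[\id_{E_b}e^{-|N|^2/(2d)}\big]\,\E\big[e^{|N|^2/(4d)}\big]^2,
\]
and the last factor is $(1-1/(2d))^{-d}\le2$. Since $2t^{-1/2}\le3$, we obtain
\[
p_t\le3^dK\delta^{-3d}\det\nabla T\quad\text{on }\{q\ge\delta\}.
\]
As the gradient of a smooth convex function, $T$ is injective on the set where $\nabla T$ is nonsingular. A change of variables gives $\p(M_t\in O,\ q(a+B_t)\ge\delta)\le3^dK\delta^{-3d}\lambda(O)$. Finally, $q(a+B_t)=\p(Y\in A\,|\,a,B_t)$, so $\p(Y\in A,\ q(a+B_t)<\delta)\le\delta$.
\end{proof}

\begin{lem}\label{lem:null}
Suppose that $\nu$ has bounded support. Let $A$ be a universally measurable set such that $\nu|_A\ll\lambda$ and $\lambda_{I(z)}(A\cap I(z))=0$ for $\mu$-a.e.~$z$. Then $\nu(A)=0$.
\end{lem}

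\begin{proof}
By inner regularity we may assume that $A$ is compact and that $\nu|_A\le K\lambda$ for some $K$. Let $Z\sim\mu$ be independent of a Brownian motion $B$. For a boundedly supported law $\rho$, let $w(\rho)$ be the maximum of $\E[B_1\cdot Y]$ over couplings with $Y\sim\rho$. Set
\[
W=\sup_{\pi\in\M(\mu,\nu)}\int w(\pi_z)\,\mu(\dd z).
\]
Optimal couplings can be selected measurably \cite[Corollary 5.22]{V}. Hence $W$ is also the supremum of $\E[B_1\cdot Y]$ over the laws of $(Z,B_1,Y)$ with $Y\sim\nu$ and $\E[Y|Z]=Z$.

\emph{Step 1: a martingale satisfying \eqref{eq:density}.} For $\eps>0$, maximize
\[
\E[B_1\cdot Y]-\frac1{2\eps}\E\big|\E[Y|Z]-Z\big|^2
\]
over all laws of $(Z,B_1,Y)$ with $Y\sim\nu$. These laws form a compact convex set. The objective is upper semicontinuous, because the last expectation is the supremum of $\E[2h(Z)\cdot(Y-Z)-|h(Z)|^2]$ over bounded continuous $h$. Let $Y_\eps$ be a maximizer, and put $a_\eps(Z)=(Z-\E[Y_\eps|Z])/\eps$. Differentiating along mixtures of laws shows that $Y_\eps$ maximizes $\E[(a_\eps(Z)+B_1)\cdot Y]$ over the same set. The vector $a_\eps(Z)+B_1$ has a positive density. By Brenier's theorem,
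\[
Y_\eps=\nabla\phi_\eps(a_\eps(Z)+B_1)
\]
for a convex Lipschitz function $\phi_\eps$.

The maximal value is at least $W$. Thus $\E[B_1\cdot Y_\eps]\ge W$ and $\E|\E[Y_\eps|Z]-Z|^2=O(\eps)$. Along a sequence $\eps\to0$, the triples $(Z,B_1,Y_\eps)$ converge in law to a triple $(Z,B_1,Y)$ with $\E[Y|Z]=Z$ and $\E[B_1\cdot Y]\ge W$. Consequently the law $\pi$ of $(Z,Y)$ attains $W$, and given $Z=z$ the pair $(B_1,Y)$ attains $w(\pi_z)$. By Brenier's theorem again, $Y$ is a function of $(Z,B_1)$, and it equals $\nabla\psi_z(B_1)$ given $Z=z$, with $\psi_z$ convex and Lipschitz.

Convergence of the joint laws now implies that $Y_\eps\to Y$ weakly in $L^2(\sigma(Z,B_1))$. The norms are equal, so the convergence is strong. Hence $\E[Y_\eps|Z,B_t]$ converges in $L^2$ to $M_t:=\E[Y|Z,B_t]$. Also $\id_A(Y_\eps)\to\id_A(Y)$ in $L^1$, as one sees by approximating $\id_A$ in $L^1(\nu)$ by continuous functions. Applying Lemma \ref{lem:density} to $Y_\eps$ and passing to the limit, we obtain \eqref{eq:density} for $(M_t,Y)$ and all open sets $O$.

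\emph{Step 2: $\aff\cs(\pi_z)=\aff I(z)$ for $\mu$-a.e.~$z$.} For $\eta\in(0,1]$ put
\[
\Delta_z(\eta)=\eta^{-1}\big[w((1-\eta)\pi_z+\eta\hat\pi_z)-w(\pi_z)\big].
\]
Since $w$ is concave, $\Delta_z(\eta)$ increases as $\eta\downarrow0$, and it is bounded below by a constant. Its $\mu$-integral is nonpositive by optimality of $\pi$. Hence $\sup_\eta\Delta_z(\eta)<\infty$ for $\mu$-a.e.~$z$.

Suppose that the two affine hulls differ at $z$. Then there is a unit vector $e$ such that $e\cdot(y-z)=0$ for $\pi_z$-a.e.~$y$, while $v:=\int(e\cdot(y-z))^2\hat\pi_z(\dd y)>0$. In this case $\nabla\psi_z(B_1)$ is a function of the component of $B_1$ orthogonal to $e$, and so it is independent of $g=e\cdot B_1$. Fix $\theta>0$ with $\theta|y-z|\le1$ on the support of $\hat\pi_z$. Let $R>0$ and $\eta=\p(|g|>R)$. Put $Y'=\nabla\psi_z(B_1)$ if $|g|\le R$. Otherwise, given $B_1$, draw $Y'$ from
\[
\big(1+\theta\sgn(g)\,e\cdot(y-z)\big)\hat\pi_z(\dd y).
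\]
Then $Y'\sim(1-\eta)\pi_z+\eta\hat\pi_z$, and
\[
\E[B_1\cdot Y']=(1-\eta)w(\pi_z)+\theta v\,\E\big[|g|\id_{\{|g|>R\}}\big].
\]
Thus $\Delta_z(\eta)\ge\theta vR-w(\pi_z)$, which is unbounded in $R$. This proves the claim.

\emph{Step 3: $\p(M_t\in A)=0$ for $t\in(0,1)$.} Fix a typical $z$. If $I(z)=\{z\}$, then $M_t=z\notin A$. Otherwise let $L=\aff I(z)-z$. We can write $\psi_z(b)=z\cdot b+\psi(b_L)$, where $b_L$ is the projection of $b$ on $L$. Given $Z=z$,
\[
M_t=z+\nabla(\psi*\gamma_{1-t})((B_t)_L),
\]
with the convolution taken in $L$. The Hessian of $\psi*\gamma_{1-t}$ is positive definite everywhere. Indeed, if it vanished at one point in a direction $e\in L$, the nonnegative measure $\partial_e^2\psi$ would be zero. Then $\psi$ would be affine on all lines parallel to $e$, with a common slope since $\psi$ is Lipschitz. This would make $e\cdot y$ constant under $\pi_z$, contrary to Step 2. So $\nabla(\psi*\gamma_{1-t})$ is a diffeomorphism onto its image, and the conditional law of $M_t$ is absolutely continuous with respect to $\lambda_{I(z)}$. This law is carried by $\overline{I(z)}$, whose relative boundary is $\lambda_{I(z)}$-null. Hence it does not charge $A$.

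\emph{Step 4.} By martingale convergence, $M_t\to Y$ as $t\uparrow1$. For an open set $O\supseteq A$, the set $O\setminus A$ is open, and Steps 1 and 3 give
\[
\nu(A)\le\liminf_{t\uparrow1}\p(M_t\in O\setminus A,\ Y\in A)\le\delta+3^dK\delta^{-3d}\lambda(O\setminus A).
\]
Let $O$ decrease to $A$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cells}]
We first show that, for $\pi\in\M(\mu,\nu)$ and universally measurable sets $U$ and $C$,
\begin{equation}\label{eq:claim}
\lambda_{I(z)}(C\cap I(z))=0\ \text{ for all }z\in U\quad\Longrightarrow\quad\pi(Z\in U,\ Y\in A\cap C)=0.
\end{equation}
Replacing $\pi$ by $(\pi+\hat\pi)/2$, we may assume that $\pi$ is full. Let $U_k$ be the set of $z\in U$ for which $\cs(\pi_z|_{\{|y|\le k\}})$ spans $\aff I(z)$ and contains $z$ in its relative interior. These sets increase to $U$ up to a $\mu$-null set. For $z\in U_k$, the function $h\mapsto\int_{|y|\le k}e^{h\cdot(y-z)}\pi_z(\dd y)$ has a unique minimizer $h(z)$ in $\aff I(z)-z$, and it is measurable in $z$. By the first-order condition,
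\[
\pi^k(\dd z,\dd y)=\id_{\{z\in U_k,\ |y|\le k\}}\,e^{h(z)\cdot(y-z)-2k|h(z)|}\,\pi(\dd z,\dd y)
\]
is a martingale coupling of its marginals $\mu^k,\nu^k$, up to normalization. Moreover $\pi^k\le\pi$.

If $\pi'$ is any martingale coupling of $\mu^k$ and $\nu^k$, then $\pi-\pi^k+\pi'\in\M(\mu,\nu)$. So, for $\mu^k$-a.e.~$z$, the cell of $z$ for the pair $(\mu^k,\nu^k)$ lies in $\overline{I(z)}$. Its closure contains $\cs(\pi^k_z)$, so it spans $\aff I(z)$ and lies in $I(z)$. Lemma \ref{lem:null} now gives $\nu^k(A\cap C)=0$. Letting $k\to\infty$ proves \eqref{eq:claim}.

(i) Let $\mathcal C$ be a Borel set of cells. Apply \eqref{eq:claim} with $U=\{z:I(z)\in\mathcal C\}$ and $C=\R^d\setminus U$. Almost surely on $\{Y\in A\}$, $I(Z)\in\mathcal C$ implies $I(Y)\in\mathcal C$. Letting $\mathcal C$ run through a countable base of the space of closed convex sets, we get $I(Y)=I(Z)$.

(ii) Let $\nu_I$ be the conditional laws, taken to be carried by $I$. Let $C$ be the set of $y$ for which
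\[
\limsup_{m\to\infty}\ m^{\dim I(y)}\,\nu_{I(y)}(\{x:|x-y|<1/m\})=\infty.
\]
By the differentiation theorem in $\aff I$, the set $C\cap I$ is $\lambda_I$-null and carries the singular part of $\nu_I$. By \eqref{eq:claim} with $U=\R^d$, we have $\nu(A\cap C)=0$. So the singular parts vanish almost surely.
\end{proof}

\begin{rem}\label{rem:one}
If $d\le1$, only countably many cells are not points, and they have countably many end points. So (i) holds as soon as $\nu|_A$ is atomless. In that case the conditional laws of $\nu|_{A\setminus D}$ given the cell are also atomless.
\end{rem}

\subsection{A necessary and sufficient condition}

We return to the tuples of Section \ref{sec:2}, and from now on put
\[
A=\{y:Q^y\text{ has an atom}\}.
\]
The tuple $(Q_1,\dots,Q_n)$ is conditionally atomless exactly when $\nu(A)=0$ \cite[Proposition 3.14]{SSWW}. The measures $Q_i$ are all atomless exactly when $\nu|_A$ is atomless.

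\begin{defn}
The tuple $(Q_1,\dots,Q_n)$ is \emph{regular} if each $Q_i$ is atomless and, in case $d\ge2$, the measure $\nu|_A$ is absolutely continuous.
\end{defn}

\begin{theorem}\label{th:main}
Let $(Q_1,\dots,Q_n)$ be regular. Then it is compatible with $(F_1,\dots,F_n)$ if and only if
\begin{enumerate}[(a)]
\item $(F_1,\dots,F_n)\lh(Q_1,\dots,Q_n)$, and
\item for $\mu$-a.e.\ $y$ in the frozen set $D$, the measure $F^y$ is an image of $Q^y$ under a measurable map.
\end{enumerate}
\end{theorem}

Condition (b) involves only the sizes of atoms. It says that the atoms of $Q^y$ can be assigned to atoms of $F^y$ without exceeding their masses. In particular it always holds for $y\notin A$.

Besides Theorem \ref{th:cells}, the proof needs a way of removing randomization. The following proposition provides it. As noted in the introduction, closely related statements are proved in \cite{E}.

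\begin{prop}\label{prop:pure}
Let $(\xi,\omega)$ be a random element of $S\times\Omega$ with marginals $F$ and $Q$, and let $Y=Y(\omega)$ be an integrable random vector in $\R^d$. Write $Z(\xi)=\E[Y|\xi]$, and let $V(\xi)$ be the affine hull of the support of the law of $Y$ given $\xi$. Let $\Omega_1\in\mathcal A$, and let $\Phi$ be a Borel map from $\Omega_1$ to a standard Borel space. Assume that
\begin{enumerate}[(i)]
\item the conditional laws of $Q|_{\Omega_1}$ given $\Phi$ are almost surely atomless;
\item there are Borel maps $v_1,v_2,\dots$ with $V(\xi)\in\{v_m(\Phi(\omega)):m\ge1\}$ almost surely on $\{\omega\in\Omega_1\}$.
\end{enumerate}
Then there is a pair $(\xi^*,\omega)$ with the same marginals such that $\E[Y|\xi^*]=Z(\xi^*)$ and $\xi^*$ is a function of $\omega$ on $\Omega_1$. Given a Borel map $J_1$ from $S$ to a finite set and a bounded Borel map $g:\Omega\to\R^k$, one can also require that $\E[g(\omega)\id_{\{J_1(\xi^*)=j\}}]=\E[g(\omega)\id_{\{J_1(\xi)=j\}}]$ for all $j$.
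\end{prop}

\begin{proof}
We first make one finitely valued Borel function $J(\xi)$ depend on $\omega$ alone on $\Omega_1$. Then we iterate.

\emph{Step 1: rounding the conditional mean.} Fix $\xi=s$. Put $z=Z(s)$, and let $\rho$ be the conditional law of $Y-z$. Define
\[
\theta(u)=\frac u{1+|u|}-\int\frac{u'}{1+|u'|}\,\rho(\dd u'),\qquad
\Sigma=\int u\,\theta(u)^{\top}\rho(\dd u)=\int\frac{uu^\top}{1+|u|}\,\rho(\dd u).
\]
Then $|\theta|\le2$, and $\Sigma$ is positive definite on $V(s)-z$. The orthogonal projections of $\mathbb Q^d$ are dense in $V(s)$. Among them choose an affine basis $(r_l)$ of $V(s)$ such that $z=\sum_l\alpha_lr_l$ with $\alpha_l>0$ and $\sum_l\alpha_l=1$, and such that $|\Sigma^{-1}(r_l-z)|\le1/2$. Taking the first suitable tuple in an enumeration makes the choice Borel in $s$. The functions
\[
w_l(u)=\alpha_l\big(1+\theta(u)\cdot\Sigma^{-1}(r_l-z)\big)
\]
are nonnegative and sum to one. They satisfy $\int w_l\,\dd\rho=\alpha_l$ and $\int uw_l\,\dd\rho=\alpha_l(r_l-z)$. Given $(\xi,\omega)$, let $R=r_l$ with probability $w_l(Y-z)$. Then $\E[Y|\xi,R]=R$, and the law of $R$ given $\xi$ spans $V(\xi)$.

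\emph{Step 2: replacing the label.} Let $\Lambda=(J(\xi),V(\xi),R)$, so that $\E[Y|\Lambda]=R$. By (ii), there are Borel maps $\ell_m$ and a random index $N$ such that $\Lambda=\ell_N(\Phi(\omega))$ on $\Omega_1$. Apply Lemma \ref{lem:lyap} to $Q|_{\Omega_1}$, with $G=(1,Y,g)$ and $p_m=\p(N=m|\omega)$. It yields an index $N'(\omega)$. Define $\Lambda'=(J',V',R')$ to be $\ell_{N'(\omega)}(\Phi(\omega))$ on $\Omega_1$ and $\Lambda$ elsewhere. Then
\begin{equation}\label{eq:label}
\E[Gf(\Lambda')]=\E[Gf(\Lambda)]\quad\text{for all bounded Borel }f.
\end{equation}
Hence $\Lambda'$ has the law of $\Lambda$, and $\E[Y|\Lambda']=R'$. Moreover, the law of $(\Lambda',\omega)$ is absolutely continuous with respect to that of $(\Lambda,\omega)$.

Given $(\Lambda',\omega)$, draw $\xi'$ from the conditional law of $\xi$ given $\Lambda$, evaluated at $\Lambda'$. Then $(\xi',\Lambda')$ has the law of $(\xi,\Lambda)$. In particular $\xi'\sim F$, $J(\xi')=J'$ and $V(\xi')=V'$. Also $\E[Y|\xi',\Lambda']=R'$, whence $\E[Y|\xi']=Z(\xi')$. By absolute continuity, $Y\in V(\xi')$ almost surely. The law of $R'$ given $\xi'$ spans $V(\xi')$, and therefore so does the law of $Y$ given $\xi'$. Thus $(\xi',\omega)$ satisfies the assumptions with the same $Z$ and $V$, and $J(\xi')$ is a function of $\omega$ on $\Omega_1$.

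\emph{Step 3: iteration.} Choose finitely valued Borel maps $J_2,J_3,\dots$ on $S$ that separate points and such that $J_{k+1}$ determines $J_k$ for all $k\ge1$. Apply Steps 1 and 2 successively to $J_1,J_2,\dots$, obtaining $\xi^1,\xi^2,\dots$. For $m\ge k$, the law of $(J_k(\xi^m),\omega)$ does not depend on $m$. Outside $\Omega_1$ this holds by construction. On $\Omega_1$ it holds because absolute continuity preserves the relation that expresses $J_k$ as a function of $\omega$.

Kolmogorov's theorem gives a joint law for a sequence $(j_k)_{k\ge1}$ and $\omega$ with these marginals. The law of the sequence is the image of $F$ under the injective Borel map $(J_k)_{k\ge1}$. So $j_k=J_k(\xi^*)$ for some $\xi^*\sim F$, and $\xi^*$ is a function of $\omega$ on $\Omega_1$. For every $k$ and every $f$,
\[
\E[Yf(J_k(\xi^*))]=\E[Yf(J_k(\xi^k))]=\int Z\,f(J_k)\,\dd F.
\]
Hence $\E[Y|\xi^*]=Z(\xi^*)$. The last assertion follows from \eqref{eq:label} at the first stage.
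\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that (a) holds. Consider any pair $(\xi,\omega)$ with
\begin{equation}\label{eq:relaxed}
\xi\sim F,\qquad\omega\sim Q,\qquad\E[\bY(\omega)|\xi]=\bZ(\xi).
\end{equation}
Let $\kappa^y$ be the law of $\xi$ given $\bY(\omega)=y$. The law of $(\bZ(\xi),\bY(\omega))$ belongs to $\M(\mu,\nu)$. By Theorem \ref{th:cells}(i), or by Remark \ref{rem:one}, $\bY(\omega)\in A\cap D$ implies $\bZ(\xi)=\bY(\omega)$. The same equality holds if $\bZ(\xi)\in A\cap D$, by the definition of $D$. Therefore
\begin{equation}\label{eq:frozen}
\mu|_{A\cap D}=\nu|_{A\cap D},\qquad\text{and}\qquad\kappa^y=F^y\ \text{ for $\mu$-a.e. }y\in A\cap D.
\end{equation}

\emph{Necessity.} If $X$ satisfies \eqref{eq:comp}, then (a) follows from Jensen's inequality. Taking $\xi=X(\omega)$ in \eqref{eq:frozen} gives $F^y=Q^y\circ X^{-1}$ for $\mu$-a.e.\ $y\in A\cap D$. For $y\in D\setminus A$, the measure $Q^y$ is atomless and can be mapped onto any law.

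\emph{Sufficiency.} Let $(\xi,\omega)$ have law $\int F^z\otimes Q^y\,\hat\pi(\dd z,\dd y)$. It satisfies \eqref{eq:relaxed}, and $V(\xi)=\aff I(\bZ(\xi))$. Take $\Omega_1=\{\bY\in A\setminus D\}$ and $\Phi=I(\bY)$. By Theorem \ref{th:cells} or Remark \ref{rem:one}, we have $V(\xi)=\aff\Phi(\omega)$ on $\Omega_1$, and the conditional laws of $Q|_{\Omega_1}$ given $\Phi$ are atomless. Proposition \ref{prop:pure} therefore gives a pair $(\xi^*,\omega)$ satisfying \eqref{eq:relaxed} in which $\xi^*$ is a function of $\omega$ on $\Omega_1$.

For this pair, $\kappa^y$ is an image of $Q^y$ for $\nu$-a.e.~$y$. This is clear on $A\setminus D$. It follows from (b) and \eqref{eq:frozen} on $A\cap D$, and from atomlessness of $Q^y$ outside $A$. By Lemma \ref{lem:glue}, there is one Borel map $X$ with $Q^y\circ X^{-1}=\kappa^y$ for $\nu$-a.e.~$y$. Then $(X,\bY)$ has the same law as $(\xi^*,\bY)$, so $X$ satisfies \eqref{eq:comp}.
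\end{proof}

We list several special cases.

\medskip
1. A conditionally atomless tuple is regular and satisfies (b) automatically. This recovers \cite[Theorem 3.17]{SSWW}. On a general measurable space, apply the result to the images of the $Q_i$ under $(\bY,U)$, where $U$ is continuously distributed and independent of $\bY$.

2. If $n=2$, then $d\le1$, and Theorem \ref{th:main} applies to all atomless $Q_1,Q_2$. Up to a $\mu$-null set, $D$ is then the set of $z$ with $\int|y-z|\,\mu(\dd y)=\int|y-z|\,\nu(\dd y)$; see \cite{BJ,DT}. In \cite[Example 3.8]{SSWW} one has $\mu=\nu$, each $Q^y$ is a point mass, and each $F^y$ has two atoms. That counterexample is thus a failure of (b), which is the only possible obstacle for atomless pairs in heterogeneity order.

3. For a regular tuple, heterogeneity order alone is sufficient if $\mu(D)=0$, for instance if $\mu$ and $\nu$ are mutually singular. It is also sufficient if $\bZ$ is injective, since each $F^y$ is then a point mass.

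4. Let the $Q_i$ have positive real-analytic densities on $\R^m$, where $m\ge n-1$. The derivative of $\bY$ has a constant rank $r\le d$ outside a closed null set. If $r=d$, then $\nu\ll\lambda$. If $r<d$, then $r<m$, and the constant rank theorem gives $\nu(A)=0$. So the tuple is always regular. For $n$ Gaussian laws on $\R^{n-1}$ with a common covariance and affinely independent means, $\bY$ is injective and the tuple is not conditionally atomless.

\section{Application to martingale transport}

\subsection{Absolutely continuous terminal laws}

The next theorem answers question (B).

\begin{theorem}\label{th:monge}
Let $\mu\lcx\nu$ on $\R^d$ and $\nu\ll\lambda$. Then the Monge couplings are weakly dense in $\M(\mu,\nu)$. In particular, if $Y\sim\nu$, there is a Borel map $T$ such that $T(Y)\sim\mu$ and $\E[Y|T(Y)]=T(Y)$.
\end{theorem}

\begin{proof}
Full couplings are dense, so it suffices to approximate a full $\pi$. By Theorem \ref{th:cells}, Proposition \ref{prop:pure} applies to $\pi$ with $S=\Omega=\R^d$, $\Omega_1=\R^d\setminus D$ and $\Phi=I$. It yields $\pi^*\in\M(\mu,\nu)$ under which $Z$ is a function of $Y$ on $\{Y\notin D\}$. On $\{Y\in D\}$ we have $Z=Y$ by Theorem \ref{th:cells}(i). So $\pi^*$ is Monge.

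Let $f_1,g_1,\dots,f_k,g_k$ be continuous functions bounded by one, and let $\eps>0$. Take $g=(g_1,\dots,g_k)$, and choose $J_1$ so that each $f_i$ oscillates by at most $\eps$ on each level set of $J_1$. Then the integrals of $f_i(z)g_i(y)$ under $\pi^*$ and $\pi$ differ by at most $2\eps$. Such integrals generate the weak topology on the compact set $\M(\mu,\nu)$.
\end{proof}

\subsection{The conjecture of Nutz, Wang and Zhang}

As in \cite{E}, we understand the terminal law on a cell to be the law of $Y$ given $I(Z)$. The conjecture asserts that Monge couplings are dense whenever these laws are atomless.

\begin{theorem}\label{th:conj}
Consider pairs $\mu\lcx\nu$ on $\R^d$ such that, under some $\pi^0\in\M(\mu,\nu)$, the law of $Y$ given $I(Z)$ is almost surely atomless.
\begin{enumerate}[(i)]
\item If $d\le2$, the Monge couplings are weakly dense in $\M(\mu,\nu)$.
\item If $d\ge3$, there is such a pair with compact supports that has exactly one martingale coupling, and this coupling is not Monge.
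\end{enumerate}
\end{theorem}

The example in (ii) shares with that of \cite{E} a binary label which cannot be read from $Y$. A saddle surface lets us realize it in $\R^3$. The following lemma is in the spirit of Losert's extreme doubly stochastic measures \cite{Lo}.

\begin{lem}\label{lem:extreme}
There are $[0,1]$-valued random variables $U_1,U_2$, each with an almost surely atomless law given the other, such that the following holds. If $h$ is a bounded function of $(U_1,U_2)$ and $\E[h|U_1]=\E[h|U_2]=0$, then $h=0$ almost surely.
\end{lem}

\begin{proof}
Let $\alpha,\beta,G_1,G_2,\dots$ be independent standard normal variables. Choose indicators $\chi_k$, with $\chi_k$ a function of $(\alpha,\beta,G_1,\dots,G_{k-1})$, that run through a countable algebra generating the $\sigma$-field of all these variables. Put $G_k'=G_k+2^{-k}\chi_k$. Let $U_1$ and $U_2$ be the images of $(\alpha,G_1,G_2,\dots)$ and $(\beta,G_1',G_2',\dots)$ under a Borel isomorphism onto $[0,1]$.

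Since $\beta$ is independent of $U_1$, the law of $U_2$ given $U_1$ is atomless. By Girsanov's theorem, $\alpha,\beta,G_1',G_2',\dots$ are independent standard normal variables under the equivalent probability with density $\exp(-\sum_k2^{-k}\chi_kG_k-\frac12\sum_k4^{-k}\chi_k)$. Hence the law of $\alpha$ given $U_2$ is atomless, and so is that of $U_1$ given $U_2$. Finally, $\chi_k=2^k(G_k'-G_k)$ is the difference of integrable functions of $U_2$ and of $U_1$. Thus $\E[h\chi_k]=0$ for all $k$, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conj}]
(i) We may take $d=2$. The assumption implies that $\nu$ is atomless and $\mu(D)=0$. Let $\mathcal E$ consist of the two-dimensional cells, together with the one-dimensional cells that meet the closure of another cell. We show that $\mathcal E$ is countable, by a version of Moore's triod argument \cite{M}.

The two-dimensional cells are disjoint open sets, so there are countably many. Let $I$ be one-dimensional, and let $p\in I\cap\overline{I'}$ with $I'\ne I$. The cell $I'$ is not contained in $\aff I$, since otherwise it would meet $I$. So there is $p'\in I'\setminus\aff I$, as close to $p$ as we wish, with $(p,p']\subseteq I'$. After exchanging or reflecting the axes, $I$ contains the graph of an affine function $\ell_I$ over a rational interval $[r,r']$ that contains the abscissae of $p$ and $p'$. We may also assume that $p'$ lies more than $1/m$ above this graph, for some integer $m$. If uncountably many cells had the same axes and the same $(r,r',m)$, two of them would satisfy $0<\ell_{I_2}-\ell_{I_1}<1/m$ on $[r,r']$. The segment $(p_1,p_1']$ would then cross $I_2$, so that $I_1'=I_2$. This is impossible because $p_1'\notin\aff I_2$.

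Let $U$ be the union of the one-dimensional cells outside $\mathcal E$. Under any martingale coupling, $Y\in U$ implies $I(Z)=I(Y)$, because $Y\in\overline{I(Z)}$. Under $\pi^0$, the event $Z\in U$ implies $Y\in I(Z)$, because the two end points are not charged. Hence $\mu(U)=\nu(U)$, and the events $\{Z\in U\}$ and $\{Y\in U\}$ coincide under every martingale coupling.

Define $\Phi=I$ on $U$, and let $\Phi$ take one further value outside $U$. The conditional laws of $\nu$ given $\Phi$ are atomless. Also $I(Z)$ either equals $\Phi(Y)$ or belongs to the countable family $\mathcal E$. So Proposition \ref{prop:pure} applies to every full coupling with $\Omega_1=\R^2$, and we conclude as for Theorem \ref{th:monge}.

(ii) It suffices to treat $d=3$. Take $U_1,U_2$ from Lemma \ref{lem:extreme}, and let $J$ be independent of them and uniform on $\{1,2\}$. Let $\nu$ and $\mu$ be the laws of
\[
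Y=(U_1,U_2,U_1^2-U_2^2)\quad\text{and}\quad Z=\E[Y|J,U_J].
\]
Put $\phi_1(y)=y_1^2$, $\phi_2(y)=y_2^2+y_3$ and $\phi=\max(\phi_1,\phi_2)$. Then $\phi_1(Y)=\phi_2(Y)=U_1^2$, and
\[
\phi_J(Z)=\E[U_1^2|J,U_J],\qquad\phi_{3-J}(Z)=\phi_J(Z)-\Var(U_{3-J}|J,U_J)<\phi_J(Z).
\]
Hence $J$ is a function of $Z$, and $\int\phi\,\dd\mu=\int\phi\,\dd\nu$.

Let $(Z',Y')$ be any martingale coupling of $\mu$ and $\nu$, and let $J'$ be the same function of $Z'$. Then
\[
\E[\phi(Y')|Z']=\E[\phi_{J'}(Y')|Z']=\phi(Z')+\E[(Y'_{J'}-Z'_{J'})^2|Z'].
\]
It follows that $Y'_{J'}=Z'_{J'}$. So, given $J'=j$, the coordinate $Y_j'$ has the law of $U_j$. This means that $h=\p(J'=1|Y')-1/2$ has zero conditional mean given $Y_1'$ and given $Y_2'$. By Lemma \ref{lem:extreme}, $J'$ is independent of $Y'$. As $Z'$ is a fixed function of $(J',Y'_{J'})$, the coupling is unique. It is not Monge, because $Z'$ determines $J'$.

Given $(J,U_J)$, the law of $Y$ is atomless and is carried by a parabola in the plane $\{y:y_J=U_J\}$. This plane is therefore $\aff I(Z)$, and it determines $(J,U_J)$. So the law of $Y$ given $I(Z)$ is atomless.
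\end{proof}

\section{The role of regularity}

A bound $\nu(B)\le Cr^d$ for all balls $B$ of radius $r$ implies that $\nu$ is absolutely continuous. The next example shows that no weaker bound of this form suffices in Theorems \ref{th:main} and \ref{th:monge}. It is a variant of the parallel-segment example in \cite{NWZ}.

\begin{exam}\label{ex:growth}
Let $d\ge2$, and let $g:(0,1]\to[1,\infty)$ tend to infinity at zero. Let $U$ be uniform on $[0,1]^{d-1}$, and fix positive integers $m_1<m_2<\cdots$. Let $W\in[0,1]$ be the number whose $k$th binary digit is the $m_k$th binary digit of $U_1$. With an independent fair sign $\sigma$, let $\nu$ be the law of $(U,W+2\sigma)$ and $\mu$ that of $(U,W+\sigma)$.

A dyadic cube of side $2^{-m}$ has $\nu$-mass at most $2^{-md+\#\{k:m_k\le m\}}$. If $m_k$ grows fast enough, then $\nu(B)\le Cr^dg(r)$ for all balls of radius $r\le1$. Clearly $\mu\lcx\nu$, and the two measures are mutually singular. Every martingale coupling preserves $U$, since its law is the same under both marginals. Given $U$, both $Z$ and $Y$ take two values. If $Z$ were a function of $Y$, it would therefore determine $Y$, and the martingale property would give $Z=Y$. So there is no Monge coupling.

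Now embed $\R^d$ affinely in $\{y\in\R^{d+1}:\sum_iy_i=d+1\}$, so that the common mean goes to $(1,\dots,1)$ and the supports have positive coordinates. The atomless tuples $Q_i=y_i\nu(\dd y)$ and $F_i=y_i\mu(\dd y)$ satisfy (a) and (b) in Theorem \ref{th:main}, but they are not compatible.
\end{exam}

One might still hope that further conditions, added to (a) and (b), would describe compatibility for all atomless tuples. The last theorem rules out any Borel description, and in particular any description by countably many inequalities between divergences.

\begin{theorem}\label{th:borel}
Let $\Omega=S=\R$ and $n\ge7$. The compatible pairs $((Q_i)_{i\le n},(F_i)_{i\le n})$ in which every $Q_i$ is atomless do not form a Borel set for the topology of weak convergence.
\end{theorem}

The proof is given in Appendix \ref{app:borel}. We do not know whether a Borel criterion exists for $3\le n\le6$. Nor do we claim that regularity is necessary for the conclusion of Theorem \ref{th:main} to hold for an individual tuple.

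\appendix
\section{Appendix}

\subsection{Two measure-theoretic lemmas}

The first lemma is a conditional form of the theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}; see also \cite{DE}. We include the extreme point proof, which follows Lindenstrauss \cite{Li}.

\begin{lem}\label{lem:lyap}
Let $Q$ be a finite measure on a standard Borel space, with atomless conditional laws given a Borel map $\Phi$. Let $G$ be an integrable map into $\R^k$ whose first coordinate is $1$. Let $p_1,p_2,\dots\ge0$ be Borel functions with sum $1$. Then there is a Borel index $N'$ such that $p_{N'}>0$ almost everywhere and $\E[G\id_{\{N'=m\}}|\Phi]=\E[Gp_m|\Phi]$ for all $m$.
\end{lem}

\begin{proof}
Consider the sequences $(f_m)$ in $L^\infty(Q)$ such that
\[
0\le f_m\le\id_{\{p_m>0\}},\qquad\sum_mf_m\le1,\qquad\E[Gf_m|\Phi]=\E[Gp_m|\Phi].
\]
They form a nonempty convex set, compact in the product of the weak$^*$ topologies. The first coordinate of $G$ forces $\sum_mf_m=1$. Take an extreme point. If it does not consist of indicators, there are $m\ne m'$ and $\delta>0$ such that $C=\{f_m\ge\delta,\ f_{m'}\ge\delta\}$ has positive measure. Using conditional quantiles, split $C$ into sets $C_0,\dots,C_k$ of equal conditional probability given $\Phi$. Choose a $\Phi$-measurable unit vector $(c_0,\dots,c_k)$ with $\sum_ic_i\E[G\id_{C_i}|\Phi]=0$. Then $h=\delta\sum_ic_i\id_{C_i}$ is nonzero, and replacing $(f_m,f_{m'})$ by $(f_m\pm h,f_{m'}\mp h)$ preserves all constraints. This contradicts extremality.
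\end{proof}

\begin{lem}\label{lem:glue}
Let $\kappa^y$ be a Borel kernel from $\R^d$ to $S$. If $\kappa^y$ is an image of $Q^y$ for $\nu$-a.e.~$y$, then there is a Borel map $X:\Omega\to S$ with $Q^y\circ X^{-1}=\kappa^y$ for $\nu$-a.e.~$y$.
\end{lem}

\begin{proof}
Identify $S$ and $\Omega$ with Borel subsets of $[0,1]$. Under a law $\rho$ of $(\xi,\omega)$, the variable $\xi$ is a function of $\omega$ if and only if $\inf_{f\in C[0,1]}\int|\xi-f(\omega)|^2\dd\rho=0$. This is a Borel condition on $\rho$. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, such couplings $\rho^y$ of $\kappa^y$ and $Q^y$ can be selected measurably in $y$. Under $\int\rho^y\nu(\dd y)$, the point $\omega$ determines $y=\bY(\omega)$, and hence it determines $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:borel}}\label{app:borel}

It suffices to treat $n=7$, since measures may be repeated. By a theorem of Hurewicz \cite[Section 27.B]{K}, the nonempty compact sets $P\subseteq\{0,1\}^{\mathbb N}$ that contain a sequence with infinitely many ones do not form a Borel set. We construct atomless tuples, depending on $P$ in a Borel way, that are compatible exactly for these $P$. For a sequence $x$, we write $x|k$ for its first $k$ terms.

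\emph{Step 1: a selection problem.} Let $E=\{0,\frac12,1\}^{\mathbb N}$, with the uniform product measure $m$. For a finite or infinite binary sequence $p$, let $h_p(e)$ be the first term $e_k\ne\frac12$ with $p_k=1$, and let $h_p(e)=\frac12$ if there is none. For infinite $p$, the conditional expectation of $h_p$ given $e|k$ is $h_{p|k}$. Moreover, $h_p\in\{0,1\}$ almost surely if and only if $p$ has infinitely many ones.

Consider Borel maps $x=(u,p):E\to\{0,1\}\times P$ such that, for all $k$, all $v\in\{0,\frac12,1\}^k$ and all $w\in\{0,1\}^k$,
\[
\int\big(\id_{\{e|k=v\}}-3^{-k}\big)\id_{\{p(e)|k=w\}}\,\dd m=0,\qquad
\int\id_{\{e|k=v\}}\big(u(e)-h_{p(e)|k}(e)\big)\,\dd m=0.
\]
The first family of equations says that $p(e)$ is independent of $e$, and hence almost surely constant. The second then says that $u=h_p$. So a solution exists if and only if $P$ contains a sequence with infinitely many ones. Regard $x(e)$ as a binary sequence. After inserting trivial equations, we can list all these equations as
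\begin{equation}\label{eq:select}
\int f_k(e,x(e)|k)\,m(\dd e)=0,\qquad k\ge0,
\end{equation}
where the Borel functions $f_k$ are bounded by one and do not depend on $P$.

\emph{Step 2: branches as solutions of one equation.} Let $\mathcal T$ be the tree of finite initial segments of the elements of $\{0,1\}\times P$. Let $\mathcal T_k$ be its $k$th level and $N_k=\#\mathcal T_k$. Let $j(w)$ be the integer with binary expansion $1w$. For $b\in\{0,1\}^{\mathcal T}$, extended by zero to all words, define
\[
L(b)=b_\emptyset+\sum_w4^{-j(w)}(b_w-b_{w0}-b_{w1})=\sum_w4^{-|w|}a_wb_w.
\]
The coefficients $a_w$ do not depend on $P$. They are bounded, because the parent $w^-$ of $w$ satisfies $j(w^-)\ge|w|$. Each bracket is an integer of modulus at most two, and $2\sum_{j>i}4^{-j}<4^{-i}$. Hence $L(b)=1$ if and only if $b_\emptyset=1$ and all brackets vanish. This means that $b$ is the indicator of a branch of $\mathcal T$.

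\emph{Step 3: the measures.} On $E\times\mathcal T\times\{0,1,2\}$, let $R$ be the product of $m$, the measure $\sum_w4^{-|w|}\delta_w$, and counting measure. It is finite and atomless. Fix a Borel injection $s:E\to[1,2]$, and put $t_k=1/(k+1)$. At a point $(e,w,i)$ with $|w|=k$, define
\[
(\sigma,\tau,c_1,c_2)=
\begin{cases}
(s(e),\ t_k,\ a_w,\ f_k(e,w))&i=0,\\
(s(e),\ 0,\ 0,\ -f_k(e,w))&i=1,\\
(0,\ t_k,\ a_w,\ 0)&i=2.
\end{cases}
\]
Let $G=(1,\sigma,\sigma^2,\tau,\tau^2,c_1,c_2)$. The target space is the disjoint union of $E$, $\{0,1,2,\dots\}$ and a point $*$. On it we define an $\R^7$-valued measure $\Gamma$. On $E$, its density with respect to $m$ is
\[
\Big(\tfrac83,\ \tfrac83s,\ \tfrac83s^2,\ \sum_k4^{-k}t_k,\ \sum_k4^{-k}t_k^2,\ 1,\ 0\Big).
\]
Its value at the integer $k$ is
\[
4^{-k}\Big(N_k,\ (N_k-1)\!\int\! s\,\dd m,\ (N_k-1)\!\int\! s^2\dd m,\ N_kt_k,\ N_kt_k^2,\ \sum_{w\in\mathcal T_k}a_w,\ \sum_{w\in\mathcal T_k}\int\! f_k(\cdot,w)\,\dd m\Big).
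\]
Its value at $*$ is chosen so that the total of $\Gamma$ is $\int G\,\dd R$. The first coordinate of $\Gamma(\{*\})$ is $2\sum_k4^{-k}(N_k-1)\ge1/2$. So there is a constant $K$, independent of $P$, with $|G_i|<K$ and $|\Gamma_i|\le K\Gamma_1$ for all $i$.

Let $Q_i$ and $F_i$ be the normalizations of $(K+G_i)R$ and $K\Gamma_1+\Gamma_i$, for $i=1,\dots,7$. These tuples are compatible if and only if some map sends the vector measure $GR$ to $\Gamma$. Regard the $Q_i$ as measures on the fixed space obtained by replacing $\mathcal T$ with the set of all words. The tuples then depend on $P$ in a Borel way, and both spaces are Borel isomorphic to $\R$.

\emph{Step 4: the equivalence.} Suppose that $x$ solves \eqref{eq:select}. For $w=x(e)|k$, send $(e,w,0)$ and $(e,w,1)$ to $e$, and send $(e,w,2)$ to $k$. For every other $w\in\mathcal T_k$, send $(e,w,0)$ to $k$ and the other two points to $*$. Summing the values of $G$ shows that the image of $GR$ agrees with $\Gamma$ on $E$ and at each $k$. Here the sixth coordinate on $E$ uses Step 2, and the seventh coordinate at $k$ uses \eqref{eq:select}. The two measures then also agree at $*$.

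Conversely, suppose that $X$ sends $GR$ to $\Gamma$. The first three coordinates on $E$ give $\int_{\{X\in E\}}(\sigma-s(X))^2\dd R=0$. So, up to a null set, only the points $(e,w,0)$ and $(e,w,1)$ are sent to $e$. In the same way, $\tau=t_k$ on $\{X=k\}$, so only points $(e,w,0)$ and $(e,w,2)$ with $|w|=k$ are sent to $k$.

Put $b_w(e)=\id_{\{X(e,w,0)=e\}}$. The sixth coordinate on $E$ gives $L(b(e))=1$ almost surely, so $b(e)$ is the indicator of a branch $x(e)$. For each $e$ and $k$, exactly $N_k-1$ points $(e,w,0)$ with $w\in\mathcal T_k$ remain. Since $s\ge1$, the second coordinate at $k$ forces almost all of them to be sent to $k$. The seventh coordinate at $k$ then gives \eqref{eq:select}. \qed

\begin{thebibliography}{99}\small

\bibitem{BBHK} Backhoff-Veraguas, J., Beiglb\"ock, M., Huesmann, M. and K\"allblad, S. (2020). Martingale Benamou--Brenier: a probabilistic perspective. \emph{Ann. Probab.} 48, 2258--2289.

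\bibitem{BBST} Backhoff-Veraguas, J., Beiglb\"ock, M., Schachermayer, W. and Tschiderer, B. (2023). Existence of Bass martingales and the martingale Benamou--Brenier problem in $\R^d$. arXiv:2306.11019.

\bibitem{BJ} Beiglb\"ock, M. and Juillet, N. (2016). On a problem of optimal transport under marginal martingale constraints. \emph{Ann. Probab.} 44, 42--106.

\bibitem{CD} Caravenna, L. and Daneri, S. (2010). The disintegration of the Lebesgue measure on the faces of a convex function. \emph{J. Funct. Anal.} 258, 3604--3661.

\bibitem{DT} De March, H. and Touzi, N. (2019). Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47, 1726--1774.

\bibitem{DWW} Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. \emph{Pacific J. Math.} 1, 59--74.

\bibitem{DE} Dynkin, E. B. and Evstigneev, I. V. (1976). Regular conditional expectations of correspondences. \emph{Theory Probab. Appl.} 21, 325--338.

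\bibitem{E} Ercan, E. (2026). Vector balancing in convex order. arXiv:2609.38228.

\bibitem{GKL} Ghoussoub, N., Kim, Y.-H. and Lim, T. (2019). Structure of optimal martingale transport plans in general dimensions. \emph{Ann. Probab.} 47, 109--164.

\bibitem{G} Gover, S. (2025). Duality theorems and vector measures in optimal transportation theory. arXiv:2501.13557.

\bibitem{K} Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem{La} Larman, D. G. (1971). A compact set of disjoint line segments in $E^3$ whose end set has positive measure. \emph{Mathematika} 18, 112--125.

\bibitem{LY} Li, P. and Yau, S.-T. (1986). On the parabolic kernel of the Schr\"odinger operator. \emph{Acta Math.} 156, 153--201.

\bibitem{Li} Lindenstrauss, J. (1966). A short proof of Liapounoff's convexity theorem. \emph{J. Math. Mech.} 15, 971--972.

\bibitem{Lo} Losert, V. (1982). Counter-examples to some conjectures about doubly stochastic measures. \emph{Pacific J. Math.} 99, 387--397.

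\bibitem{M} Moore, R. L. (1928). Concerning triods in the plane and the junction points of plane continua. \emph{Proc. Natl. Acad. Sci. USA} 14, 85--88.

\bibitem{NWZ} Nutz, M., Wang, R. and Zhang, Z. (2024). Martingale transports and Monge maps. \emph{Ann. Appl. Probab.} 34, 5556--5577.

\bibitem{OS} Ob{\l}\'oj, J. and Siorpaes, P. (2017). Structure of martingale transports in finite dimensions. arXiv:1702.08433.

\bibitem{ST} Schachermayer, W. and Tschiderer, B. (2024). The decomposition of stretched Brownian motion into Bass martingales. arXiv:2406.10656.

\bibitem{SSWW} Shen, J., Shen, Y., Wang, B. and Wang, R. (2019). Distributional compatibility for change of measures. \emph{Finance Stoch.} 23, 761--794. arXiv:1706.01168.

\bibitem{S} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 423--439.

\bibitem{V} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

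\bibitem{WZ} Wang, R. and Zhang, Z. (2022). Simultaneous optimal transport. arXiv:2201.03483.

\bibitem{W} Wang, X. (2026). Convex order and moment persuasion. arXiv:2609.13696.

\end{thebibliography}

\end{document}
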